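# Both Feng–Wu gap bounds from one Farey sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Wu proved on the Riemann Hypothesis that consecutive zeros of the zeta-function are infinitely often more than 2.7327, and infinitely often less than 0.5154, mean spacings apart. We give one short proof of both statements, with the better constants 2.74 and 0.505. It applies the explicit formula and Mertens' estimate to a plain sum over reduced fractions. The two cases differ by a sign, nothing is optimized, and the final arithmetic is done by hand.

## 1. Introduction

Let $0<\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the non-trivial zeros of $\zeta(s)$, counted with multiplicity, and put
$$
\mu=\liminf_{n\to\infty}\frac{(\gamma_{n+1}-\gamma_n)\log\gamma_n}{2\pi},
\qquad
\lambda=\limsup_{n\to\infty}\frac{(\gamma_{n+1}-\gamma_n)\log\gamma_n}{2\pi}.
$$
Feng and Wu [FW] proved that the Riemann Hypothesis (RH) implies $\lambda>2.7327$ and $\mu<0.5154$. The following theorem contains their result. Write
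$$
K(v)=\Big(\frac{\sin v}{v}\Big)^2,\qquad K(0)=1.
$$

**Theorem.** *Assume RH. If $c>0$ satisfies*
$$
|c-1|<\frac4\pi\int_0^{\pi c/4}K(v)\,dv, \tag{1}
$$
*then $\mu\le c\le\lambda$. In particular, $\mu\le0.505$ and $\lambda\ge2.74$.*

### Previous results

We describe the known bounds under RH. Montgomery and Odlyzko [MO] averaged the number of zeros in a short interval against the squared modulus of a Dirichlet polynomial; see also Mueller [M]. Conrey, Ghosh and Gonek [CGG], and then Bui, Milinovich and Ng [BMN], refined the coefficients. Those of Feng and Wu involve a divisor function of non-integral order, a sum over pairs of prime divisors, and two numerically chosen polynomials for each bound.

Four later results imply the large-gap half of their theorem.

- Bredberg [Br] proved $\lambda\ge2.766$, and Bui and Milinovich [BM] proved $\lambda>3.18$. Both use Hall's Wirtinger method and the twisted fourth moment of $\zeta$.
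- Bui [Bu] proved $\lambda>2.9$ using a twisted second moment of $\zeta$ summed over shifted zeros.
- Durkan and Pearce-Crump [DP] hold the record, $\lambda>3.638$. They index the Montgomery–Odlyzko polynomial by reduced fractions. Their coefficients depend on the sizes of the numerator and denominator and on four sums over prime factors. The proof ends with a numerical inequality involving two quadratic forms.

For small gaps, Preobrazhenskii [P] obtained $0.515396$ and Inoue [I] obtained $0.50895$. The record $\mu\le1/2$ was proved independently in [BH] and [DP]. The shorter argument, by Bondarenko and Heap [BH], bounds a quotient of shifted zeta-functions using a Poisson integral and a conformal map. It then evaluates a weighted mean of that quotient by contour integration. It treats small gaps only.

### What is new

The contribution is a simpler proof of the Feng–Wu theorem; our constants are weaker than the records. The averaging principle and the use of the Liouville function come from [MO]. The use of reduced fractions, on which a prime can act through either the numerator or the denominator, appears in [DP] for large gaps.

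The new observation is that **with reduced fractions, the bare coefficients $\pm(ab)^{-1/2}$ already prove both halves of the theorem**. The weighted density of zeros then has a closed form (Proposition 3). This has three consequences.

- Divisor functions, weights depending on the sizes of prime factors, multiple integrals and numerical optimization all disappear. The only mean value of the coefficients we need is a sum of $1/(ab)$ over coprime pairs.
- No moment of $\zeta$, or of a quotient of zeta-functions, is used.
- Small gaps need no argument of their own. They cost one sign and one line of arithmetic.

The bound $0.505$ also lies below $0.508$, which the Montgomery–Odlyzko criterion cannot pass with ordinary Dirichlet polynomials of length at most $T$ [IKT].

### Tools

Below, $\gamma$ runs over the ordinates of all non-trivial zeros, of both signs and with multiplicity. We write $\widehat g(u)=\int_{\mathbb R}g(t)e^{-iut}\,dt$. If $\widehat g$ is smooth and compactly supported, then $g$ is entire and decays faster than any power in every horizontal strip. We use three textbook facts.

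**(A)** *Mertens' estimate* [MV, Theorem 2.7]. For $x\ge1$, $\ \sum_{p\le x}(\log p)/p=\log x+O(1)$.

**(B)** *The local zero count* [T, Theorem 9.2]. The interval $[t-1,t+1]$ contains $O(\log(|t|+2))$ ordinates.

**(C)** *The explicit formula* [MV, Theorem 12.13]. On RH, if $\widehat g$ is smooth and compactly supported, then
$$
\sum_\gamma g(\gamma)=g(\tfrac i2)+g(-\tfrac i2)+\frac1{2\pi}\int_{\mathbb R}g(t)G(t)\,dt
-\frac1{2\pi}\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\big(\widehat g(\log n)+\widehat g(-\log n)\big).
$$
Here $G(t)=\operatorname{Re}\frac{\Gamma'}{\Gamma}(\frac14+\frac{it}2)-\log\pi$, which is $\log(|t|+2)+O(1)$ by Stirling's formula.

## 2. The weight

Fix $c>0$, $0<\theta<1$ and a sign $\varepsilon=\pm1$. Fix a function $\Phi\ge0$ on $\mathbb R$ with $\int\Phi=1$ such that $\widehat\Phi$ is smooth and supported in $[-\frac12,\frac12]$. For example, take a suitable multiple of $\widehat\varphi^{\,2}$, where $\varphi\ne0$ is smooth, real, even and supported in $[-\frac14,\frac14]$. Implied constants may depend on $c$, $\theta$ and $\Phi$.

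Let $T$ be large, and put
$$
X=T^{\theta/2},\qquad \ell=\log X,\qquad h=\frac{2\pi c}{\log T}.
$$
For a positive rational $q=a/b$ in lowest terms, let
$$
r(q)=\frac{\varepsilon^{\Omega(ab)}}{\sqrt{ab}}\quad\text{if }a,b\le X,\qquad r(q)=0\quad\text{otherwise},
$$
where $\Omega$ counts prime factors with multiplicity. Define
$$
R(t)=\sum_q r(q)q^{it},\qquad S=\sum_q r(q)^2,\qquad
w(t)=\frac{R(t)^2}{SX^2}\,\Phi\Big(\frac{t-T}{X^2}\Big).
$$
Since $r(1/q)=r(q)$, the function $R$ is even and is real on $\mathbb R$. Hence $w\ge0$ on $\mathbb R$. Also $\widehat w$ is smooth and compactly supported.

**Lemma 1.** *For every integer $n\ge1$,*
$$
\widehat w(\pm\log n)=\frac1S\sum_q r(q)\,r(nq). \tag{2}
$$
*In particular $\int w=1$. Moreover, for real $t$ and $\eta$,*
$$
w(t+i\eta)\ll|t-T|^{-3}\qquad\big(|t-T|\ge T/2,\ |\eta|\le\tfrac12\big). \tag{3}
$$

*Proof.* Expanding $R(t)^2=R(-t)R(t)$ gives
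$$
\widehat w(\log n)=\frac1S\sum_{q,q'}r(q)r(q')\Big(\frac{nq}{q'}\Big)^{-iT}\,\widehat\Phi\Big(X^2\log\frac{nq}{q'}\Big).
$$
When $r(q)r(q')\ne0$, the number $nq/q'$ is a ratio of positive integers with denominator at most $X^2$. If it is not $1$, then
$$
X^2\,|\log(nq/q')|\ge X^2\log(1+X^{-2})>\tfrac12,
$$
and the term vanishes. Since $\widehat\Phi(0)=1$, this proves (2) with the plus sign. Complex conjugation gives the minus sign.

For $|\eta|\le\frac12$, each of the at most $X^2$ terms of $R(t+i\eta)$ has modulus at most $1$. Also $S\ge1$. So in the range of (3), for every fixed $A$,
$$
w(t+i\eta)\ll_A X^2\big(X^2/|t-T|\big)^A .
$$
In that range $X^2=T^\theta\ll|t-T|^\theta$, and (3) follows on taking $A=4/(1-\theta)$. ∎

Thus $w$ is a probability density concentrated on $[T/2,3T/2]$. More precisely, (3) gives
$$
\int_{|t-T|\ge T/2}w(t)\log(|t|+2)\,dt\ll\frac1T. \tag{4}
$$

**Lemma 2.** *Let $p$ be prime. Then $\widehat w(\log p^k)\ll kp^{-k/2}$ for all $k\ge1$. If $p>X$, then $\widehat w(\log p)=0$. If $p\le X$, then*
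$$
\widehat w(\log p)=\frac{2\varepsilon}{\sqrt p}\left(1-\frac{\log p}{\ell}+O\Big(\frac1\ell+\frac1p\Big)\right).
$$

*Proof.* For all $Y,d\ge1$ we have $\sum_{m\le Y/d}1/m=\log Y+O(\log2d)$, even when the sum is empty. Detecting coprimality with the Möbius function $\mu(d)$, we get, for $1\le Y\le X$,
$$
\begin{aligned}
S(Y):=\sum_{\substack{a\le Y,\ b\le X\\(a,b)=1}}\frac1{ab}
&=\sum_{d\ge1}\frac{\mu(d)}{d^2}\big(\log Y+O(\log2d)\big)\big(\ell+O(\log2d)\big)\\
&=\frac6{\pi^2}\,\ell\log Y+O(\ell).
\end{aligned}\tag{5}
$$
In particular $S=S(X)=6\ell^2/\pi^2+O(\ell)$.

Now use (2) with $n=p^k$. Given $q$, let $p^j$ be the greatest common divisor of $p^k$ and the denominator of $q$. Then
$$
q=\frac a{p^jb},\qquad p^kq=\frac{p^{k-j}a}{b},
$$
with both fractions in lowest terms. Hence
$$
r(q)\,r(p^kq)=\frac{\varepsilon^k}{p^{k/2}\,ab}\qquad\text{if }p^{k-j}a\le X\text{ and }p^jb\le X,
$$
and the product is zero otherwise. Summing over $0\le j\le k$ and $a,b\le X$ gives
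$$
|\widehat w(\log p^k)|\le\frac{(k+1)(1+\ell)^2}{Sp^{k/2}}\ll kp^{-k/2}.
$$

For $k=1$, the cases $j=0$ and $j=1$ contribute equally, as one sees by interchanging $a$ and $b$. So
$$
\widehat w(\log p)=\frac{2\varepsilon}{S\sqrt p}\sum_{\substack{a\le X/p,\ b\le X\\(pa,b)=1}}\frac1{ab}.
$$
The sum is empty if $p>X$. Otherwise it differs from $S(X/p)$ only by terms with $p\mid b$, whose total is $O(\ell^2/p)$. Now apply (5). ∎

## 3. The weighted density of zeros

**Proposition 3.** *Assume RH. Uniformly for real $\alpha$ with $|\alpha|\le h/2$,*
$$
\sum_\gamma w(\gamma+\alpha)=\frac{\log T}{2\pi}-\frac{\varepsilon\ell}{\pi}\,K\Big(\frac{\alpha\ell}2\Big)+O(1).
$$

*Proof.* Apply (C) to $g(t)=w(t+\alpha)$, for which $\widehat g(u)=e^{i\alpha u}\widehat w(u)$. The terms $g(\pm i/2)$ are $O(1)$ by (3). Since $\int w=1$, estimate (4) gives
$$
\int_{\mathbb R} g(t)G(t)\,dt=\int_{\mathbb R} w(t)\log(|t|+2)\,dt+O(1)=\log T+O(1).
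$$
By (2), the remaining term in (C) is
$$
-\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,\widehat w(\log n)\cos(\alpha\log n).
$$
Insert Lemma 2. The higher prime powers and the error terms contribute
$$
\ll\sum_p\sum_{k\ge2}\frac{k\log p}{p^k}+\sum_{p\le X}\frac{\log p}p\Big(\frac1\ell+\frac1p\Big)\ll1,
$$
by (A). What is left is
$$
-\frac{2\varepsilon}\pi\sum_{p\le X}\frac{\log p}p\,F(\log p),\qquad\text{where }F(u)=\Big(1-\frac u\ell\Big)\cos\alpha u.
$$
On $[0,\ell]$ we have $|F|\le1$ and $F'\ll1/\ell$. Partial summation with (A) therefore gives
$$
\sum_{p\le X}\frac{\log p}p\,F(\log p)=\int_0^\ell F(u)\,du+O(1).
$$
The integral equals $(1-\cos\alpha\ell)/(\alpha^2\ell)=\frac\ell2K(\alpha\ell/2)$, with the value $\ell/2$ at $\alpha=0$. ∎

*Remark.* Write $\alpha=2\pi x/\log T$, so that $x$ is measured in mean spacings. The proposition says that the relative density of zeros is $1-\varepsilon\theta K(\pi\theta x/2)$. With integers $n\le T^\theta$ in place of fractions, the same calculation gives $1-\varepsilon\theta K(\pi\theta x)$. So fractions produce a dip or peak of the same height and twice the width. This is why the coefficients need no tuning.

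## 4. Proof of the theorem

### The criterion

Suppose that $c$ satisfies (1). By continuity we can fix $\theta<1$ such that
$$
B:=\frac4\pi\int_0^{\pi\theta c/4}K(v)\,dv>|c-1|,
\qquad\text{that is,}\qquad c-B<1<c+B.
$$
Let $N_h(t)$ be the number of ordinates in $[t-h/2,\,t+h/2]$. Integrate Proposition 3 over $|\alpha|\le h/2$, noting that $h\ell/4=\pi\theta c/4$. As $T\to\infty$,
$$
\int_{\mathbb R}N_h(t)\,w(t)\,dt=\int_{-h/2}^{h/2}\sum_\gamma w(\gamma+\alpha)\,d\alpha=c-\varepsilon B+o(1).
$$
Subtract $\int w=1$, and discard the range $|t-T|\ge T/2$ using (B) and (4). This gives
$$
\int_{T/2}^{3T/2}\big(N_h(t)-1\big)\,w(t)\,dt=c-1-\varepsilon B+o(1). \tag{6}
$$

Suppose $\lambda<c$. Then for large $T$ every gap between consecutive ordinates that meets $[T/3,2T]$ is shorter than $h$. So $N_h\ge1$ on $[T/2,3T/2]$, and the left side of (6) is non-negative. For $\varepsilon=1$ the right side has a negative limit, a contradiction.

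Suppose $\mu>c$. Then for large $T$ every such gap is longer than $h$. So $N_h\le1$ on $[T/2,3T/2]$, and the left side of (6) is non-positive. For $\varepsilon=-1$ the right side has a positive limit, a contradiction.

Hence $\mu\le c\le\lambda$.

### The two values of $c$

We have $K(v)=(1-\cos2v)/(2v^2)$. On the real line, the cosine is bounded above by its Taylor polynomials of degrees $4$ and $12$. Thus, for every $y>0$,
$$
\frac1y\int_0^yK(v)\,dv\ge1-\frac{y^2}9 \tag{7}
$$
and
$$
\frac1y\int_0^yK(v)\,dv\ge1-\frac{y^2}9+\frac{2y^4}{225}-\frac{y^6}{2205}+\frac{2y^8}{127575}-\frac{2y^{10}}{5145525}. \tag{8}
$$

For $c=0.505$ we have $\pi c/4<0.4$. By (7), the right side of (1) is at least
$$
0.505\,\Big(1-\frac{0.16}9\Big)>0.496>|c-1|.
$$

For $c=2.74$ we have $\pi c/4>2.15>\sqrt{4.6}>2.144$. At $y=\sqrt{4.6}$, rounding every term downwards shows that the right side of (8) exceeds
$$
1-0.5112+0.1880-0.0442+0.0070-0.0009=0.6387.
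$$
Since $K\ge0$ and $4/\pi>1.273$, the right side of (1) exceeds
$$
1.273\times2.144\times0.6387>1.743>|c-1|.
$$

Both values satisfy (1). Therefore, on RH,
$$
\mu\le0.505<0.5154\qquad\text{and}\qquad\lambda\ge2.74>2.7327.\qquad∎
$$
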